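\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\rank}{\mathrm{rank}}
\DeclareMathOperator{\Var}{\mathrm{Var}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Hamada's conjecture for affine designs with classical parameters and many translations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q=p^s$, where $p$ is a prime. Hamada \cite{H} conjectured that a design with the parameters of the point-hyperplane design of $\AG(n,q)$ has $p$-rank at least $\binom{n+p-1}{p-1}^s$, and Hamada and Ohmori \cite{HO} proved this for $q=2$. We study the conjecture for fixed $q$ and large $n$, for affine designs admitting translations.

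For every $q$, we prove that an elementary abelian translation group of order at least $q^{\varepsilon n}$ forces the $p$-rank to be at least a constant multiple of $n^{s(p-1)}$, which is the conjectured order of magnitude. For $q=8$ and a transitive group, that is, for the designs belonging to arbitrary plane spreads of $\PG(3n-1,2)$, we obtain the asymptotically sharp bound $n^3-48n^2$.

Finally, we prove the conjecture itself, including the characterization of equality, for the $n$-dimensional affine designs over all semifields of order $2^s$, provided that $n\geq s^2(s+3)/2$. The conjecture for arbitrary designs with these parameters is not settled here.
\end{abstract}

\section{Introduction}

Our terminology for designs and their codes follows \cite{AK,BJL}. The \emph{code} of a design is the $\GF(p)$-span of the incidence vectors of its blocks, viewed as functions on the points, and the \emph{$p$-rank} is the dimension of this code.

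Doyen, Hubaut and Vandensavel \cite{DHV} showed that the classical Steiner triple systems are the unique ones of smallest 2-rank or 3-rank. Jungnickel and Tonchev \cite{JT} started from this theorem and counted the triple systems whose rank exceeds the minimum by a given amount; see also \cite{SXK}. For other classical parameters, the first step of such a programme is to find the smallest possible rank. This is the subject of Hamada's conjecture \cite{H}: among the designs with the parameters of $\PG_d(n,q)$ or $\AG_d(n,q)$, the geometric design should have the smallest $p$-rank, and it should be the only one with this rank.

Apart from \cite{DHV}, the conjecture was proved for the hyperplanes of binary geometries \cite{HO} and for the planes of $\AG(n,2)$ \cite{Te}. For the lines of $\AG(n,4)$, Kothari and Manohar \cite{KM} confirmed the predicted codimension up to a constant factor; see also \cite{AG}. The uniqueness statement is false in general \cite{JT09}.

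We shall consider hyperplanes. Throughout, $q=p^s$ and $n\geq2$, and $\cD$ is an affine design with the parameters of $\AG_{n-1}(n,q)$. Thus $\cD$ has $q^n$ points and $r$ parallel classes of $q$ blocks each, and any two points are on $\lambda$ blocks, where
\[
r=\frac{q^n-1}{q-1},\qquad \lambda=\frac{q^{n-1}-1}{q-1}.
\]
The classical design has $p$-rank
\begin{equation}\label{classical}
h(n,q)\,=\,\binom{n+p-1}{p-1}^s ;
\end{equation}
see \cite{AK,H}. For fixed $q$, this is a polynomial of degree $s(p-1)$ in $n$.

A \emph{translation} of $\cD$ is an automorphism which fixes every parallel class and is either trivial or without fixed points. We call $\cD$ a \emph{translation design} if an elementary abelian group of translations is transitive on its points. These designs correspond to the $(s-1)$-spreads of $\PG(sn-1,p)$. They are a natural place to look for counterexamples. Two non-classical designs with the parameters and the 2-rank of $\AG_2(3,4)$ were found in \cite{HLT}, and Mavron, McDonough and Tonchev \cite{MMT} obtained such a design from a line spread of $\PG(5,2)$, using a construction of Rahilly \cite{R}.

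In Section \ref{secgen}, we show for every $q$ that a translation design satisfies
\[
\rank_p\cD\,\geq\,\Big(\frac{((p-1)!)^s}{(s(p-1))!}-o(1)\Big)\,h(n,q)\qquad(n\to\infty).
\]
A bound of the same order holds as soon as there is an elementary abelian translation group of order $q^{\varepsilon n}$, and there is a version for symmetric designs.

In Section \ref{seceight}, we remove the constant factor for $q=8$. Every translation design with the parameters of $\AG_{n-1}(n,8)$ has 2-rank at least $n^3-48n^2$, whereas $h(n,8)=(n+1)^3$.

In Section \ref{secsemi}, we treat the designs $\cA(n,S)$ obtained by replacing $\GF(q)$ with an arbitrary semifield $S$ of order $q=2^s$. For $n\geq s^2(s+3)/2$, we prove that $\rank_2\cA(n,S)\geq h(n,q)$, with equality if and only if $S$ is a field. For $n=2$, this statement would be the Hamada--Sachar conjecture for semifield planes of even order (see \cite{AK}). Our theorem is its analogue in large dimension.

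We are not aware of an earlier lower bound of the conjectured order for the translation designs over any non-prime $q>4$. Our results nevertheless fall short of Hamada's conjecture for hyperplanes. They say nothing about designs without translations or about planes, and the sharp constant is reached only in the cases of Sections \ref{seceight} and \ref{secsemi}.

\section{The general case}\label{secgen}

Let $G$ be an elementary abelian $p$-group of translations of $\cD$. We regard $G$ as a vector space over $\GF(p)$, with dual space $V$. Fix a point $x$. For each of the $r$ blocks $B$ through $x$, let $G_B$ be the stabilizer of $B$, and let $W_B\leq V$ be the annihilator of $G_B$.

\begin{lem}\label{stab}
For every block $B$ through $x$, we have $G_B=\{g\in G: gx\in B\}$ and $\dim W_B\leq s$. Moreover,
\begin{equation}\label{sums}
\sum_B|G_B|\,=\,q^{n-1}+\lambda|G|,\qquad
\sum_{B:\,\chi\in W_B}|G_B|\,=\,q^{n-1}\quad(0\neq\chi\in V).
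\end{equation}
\end{lem}

\begin{proof}
If $gx\in B$, then the parallel blocks $B$ and $gB$ share the point $gx$, and hence coincide. The converse is clear. The orbit of $B$ lies in a parallel class, so that $|W_B|=|G:G_B|\leq q$.

It follows that each non-trivial element of $G$ lies in exactly $\lambda$ of the groups $G_B$. Since $r-\lambda=q^{n-1}$, this gives the first equation. For the second one, let $\zeta$ be a complex primitive $p$-th root of unity. The sum in question equals
\[
\sum_B\sum_{g\in G_B}\zeta^{\chi(g)}\,=\,r+\lambda\sum_{g\neq0}\zeta^{\chi(g)}\,=\,r-\lambda. \qedhere
\]
\end{proof}

Choose a block $B$ through $x$ at random, with probability $w_B$ proportional to $|G_B|$, and put $W=W_B$. Let $W'$ be an independent copy of $W$.

\begin{lem}\label{almost}
We have $\Pr(\dim W<s)\leq 2q/|G|$ and $\Pr(W\cap W'\neq0)\leq q^2/|G|$.
\end{lem}

\begin{proof}
Note that $r\geq q\lambda\geq q^{n-1}$. By \eqref{sums},
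\[
\Ex|W|\,=\,\frac{r|G|}{q^{n-1}+\lambda|G|}\,\geq\,\frac{q|G|}{q+|G|}\,\geq\,q-\frac{q^2}{|G|}.
\]
As $|W|\leq q$ always holds, and $|W|\leq q/2$ if $\dim W<s$, the first claim follows. Again by \eqref{sums}, a given non-zero vector lies in $W$ with probability at most $q/|G|$. Applying this to the fewer than $q$ non-zero vectors of $W'$ gives the second claim.
\end{proof}

For $m\geq s$, let $R(m)$ denote the $p$-rank of $\AG_{m-s}(m,p)$. The code of this design is the generalized Reed--Muller code of order $s(p-1)$, see \cite[Chapter 5]{AK}. Thus $R(m)$ is the number of monomials in $m$ variables with total degree at most $s(p-1)$ and all exponents less than $p$.

We now show that most of this code appears when the code of $\cD$ is restricted to a random part of a $G$-orbit. The second moment computation is the one familiar from the leftover hash lemma \cite{ILL}.

\begin{thm}\label{general}
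Assume that $\cD$ admits an elementary abelian $p$-group $G$ of translations. If $m\geq s$ and $4q^{m+2}\leq|G|$, then
\[
\rank_p\cD\,\geq\,\Big(1-\frac{4q^{m+2}}{|G|}\Big)\,R(m).
\]
\end{thm}

\begin{proof}
Let $X=\GF(p)^m$, and choose a linear map $\iota:X\to G$ uniformly at random. Its transpose $\pi:V\to X^*$ is then uniformly distributed as well. Let $C_\iota$ consist of the functions $y\mapsto c(\iota(y)x)$ on $X$, where $c$ runs over the code of $\cD$. Clearly, $\dim C_\iota\leq\rank_p\cD$. By Lemma \ref{stab}, a block $B$ through $x$ and its images under $\iota(X)$ yield the incidence vectors of all cosets of
\[
\iota^{-1}(G_B)\,=\,\pi(W_B)^\perp .
\]

Fix an $s$-dimensional subspace $T$ of $X^*$. Let $\xi$ be the sum of the weights $w_B$ over all $B$ with $\pi(W_B)=T$. If $\dim W_B=s$, the event $\pi(W_B)=T$ has probability
\[
\mu\,=\,|\GL(s,p)|\,q^{-m}\,\geq\, q^{-m};
\]
otherwise, it is impossible. By Lemma \ref{almost}, $\Ex\xi\geq\mu/2$. The events belonging to $B$ and $B'$ are independent if $W_B\cap W_{B'}=0$, and their covariance is at most $\mu$ in any case. Hence $\Var\xi\leq\mu q^2/|G|$, and Chebyshev's inequality gives
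\[
\Pr(\xi=0)\,\leq\,\frac{4q^2}{\mu|G|}\,\leq\,\frac{4q^{m+2}}{|G|}.
\]

Thus the incidence vector of any given flat of codimension $s$ in $X$ belongs to $C_\iota$ with probability at least $1-4q^{m+2}/|G|$. Now fix $R(m)$ such flats with linearly independent incidence vectors. For some choice of $\iota$, the code $C_\iota$ contains at least the expected number of these vectors, which proves the theorem.
\end{proof}

Taking $m=\lfloor\varepsilon n-\sqrt n\rfloor$ and comparing with \eqref{classical}, we obtain the following result.

\begin{cor}\label{order}
Fix $q$ and $\varepsilon$ with $0<\varepsilon\leq1$, and put $d=s(p-1)$. If $\cD$ admits an elementary abelian $p$-group of translations of order at least $q^{\varepsilon n}$, then
\[
\rank_p\cD\,\geq\,(1-o(1))\,\frac{(\varepsilon n)^d}{d!}
\,=\,\Big(\frac{\varepsilon^d\,((p-1)!)^s}{d!}-o(1)\Big)\,h(n,q)
\]
as $n\to\infty$. In particular, the smallest $p$-rank of a translation design with the parameters of $\AG_{n-1}(n,q)$ has order of magnitude $n^{d}$. \qed
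\end{cor}

The same argument applies in the projective case.

\begin{cor}\label{symmetric}
The bound of Theorem \ref{general} also holds for a symmetric design with the parameters of $\PG_{n-1}(n,q)$ and an elementary abelian $p$-group $G$ of automorphisms which fixes a block $B_\infty$ pointwise and is semiregular on the remaining points.
\end{cor}

\begin{proof}
The numbers $r$ and $\lambda$ are as before, so it suffices to verify the first statement of Lemma \ref{stab} for a point $x\notin B_\infty$. If $x,gx\in B$, then $B$ and $gB$ share $gx$ and the $\lambda$ points of $B\cap B_\infty$, and therefore coincide. Distinct blocks in the orbit of $B$ meet exactly in $B\cap B_\infty$. Each of them has $q^{n-1}$ of the $q^n$ points off $B_\infty$, so there are at most $q$ of them.
\end{proof}

\section{The case $q=8$}\label{seceight}

Now assume that $G$ is transitive on the points. Then $|G_B|=q^{n-1}$ for all $B$, and \eqref{sums} shows that every non-zero vector of $V$ lies in exactly one of the $s$-dimensional spaces $W_B$. In other words, these spaces form a \emph{spread} $\cS$ of $V$. Conversely, every spread gives a translation design, whose blocks are the cosets of the annihilators of its members.

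Let $p=2$. For $W\in\cS$ with basis $w_1,\ldots,w_s$, put $\omega(W)=w_1\wedge\cdots\wedge w_s$. Let $L\leq\Lambda^sV$ be the span of these Pl\"ucker vectors. For the Desarguesian spread, it is known that $\dim L=n^s$ \cite{L}.

\begin{lem}\label{pluecker}
We have $\rank_2\cD\geq\dim L$.
\end{lem}

\begin{proof}
Identify the points with the elements of $G$. The incidence vectors of the blocks are the Boolean functions $\prod_{i=1}^s(c_i+w_i)$, where $c_i\in\GF(2)$ and $w_1,\ldots,w_s$ is a basis of a member of $\cS$. The space of Boolean functions of degree at most $s$, taken modulo those of smaller degree, is $\Lambda^sV$. The image of the code in this quotient is $L$.
\end{proof}

For the remainder of this section, $s=3$ and $N=\dim V=3n$. We write $W_u$ for the member of $\cS$ containing the non-zero vector $u$.

We first reduce the problem to one about bivectors. Let $\cF$ be a complete flag $0=U_0<U_1<\cdots<U_N=V$. For $0\leq a<N$ and $u\in U_{a+1}\setminus U_a$, choose a basis $u,u',u''$ of $W_u$, and let $\theta(u)$ be the image of $u'\wedge u''$ in $\Lambda^2(V/U_{a+1})$. This does not depend on the choice of $u'$ and $u''$. Let $g_a$ be the dimension of the span of these $2^a$ bivectors.

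\begin{lem}\label{flag}
For every flag, $\dim L\geq g_0+g_1+\cdots+g_{N-1}$.
\end{lem}

\begin{proof}
Put $M_a=U_a\wedge\Lambda^2V$. Wedging with a vector of $U_{a+1}\setminus U_a$ induces an isomorphism from $\Lambda^2(V/U_{a+1})$ onto $M_{a+1}/M_a$, which maps $\theta(u)$ to the class of $\omega(W_u)$. Hence $(L\cap M_{a+1})/(L\cap M_a)$ has dimension at least $g_a$.
\end{proof}

We now choose $\cF$ uniformly at random and estimate $\Ex g_a$, by showing that short sums of the $\theta(u)$ take many different values. Sums of few generators were used to bound the dimension of a code, in the opposite direction, in \cite{AG}. Fix $a$, and put
\[
U=U_{a+1},\qquad b=\dim V/U=N-1-a,\qquad M=\lfloor\min(a,b/2)\rfloor .
\]
Given $\cF$, let $u_1,\ldots,u_M$ be independent and uniformly distributed in $U\setminus U_a$. For $1\leq m\leq M$, put
\[
U'=\langle u_1,\ldots,u_m\rangle,\qquad Y=W_{u_1}+\cdots+W_{u_m}.
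\]
Let $\cG$ be the event that $\dim Y=3m$ and $U\cap Y=U'$, and let
\[
\Omega\,=\,\{u\in U\setminus\{0\}:\ W_u\leq U+Y\}.
\]

\begin{lem}\label{count}
We have
\[
\Pr(\text{not }\cG)\,\leq\,3\cdot2^{m-M}\quad\text{and}\quad
\Ex\big(1_{\cG}\,|\Omega|\big)\,\leq\,8\cdot2^m+2\cdot2^{a+4m-2b}.
\]
\end{lem}

\begin{proof}
The vectors $u_1,\ldots,u_m$ are linearly dependent with probability at most $2^{m-a}$. We condition on their being independent. The joint distribution of $U$ and the $u_i$ is invariant under $\GL(V)$. Hence $(u_1,\ldots,u_m)$ is then a uniformly random independent $m$-tuple of $V$, and, given this tuple, $U$ is a uniformly random subspace of codimension $b$ containing $U'$. In particular, any $j$ given vectors which are independent modulo $U'$ all lie in $U$ with probability at most $2^{-jb}$.

A subspace of dimension $k$ meets fewer than $2^k$ members of $\cS$, and these contain fewer than $7\cdot2^k$ non-zero vectors. Since $u_i$ is uniformly distributed on a set of at least $2^{N-1}$ vectors, given its predecessors, we get
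\[
\Pr(\dim Y<3m)\,\leq\,\sum_{i=1}^m 7\cdot2^{3(i-1)}\,2^{1-N}\,\leq\,2^{(m-a)+(2m-b)} .
\]
If $\dim Y=3m$, then $Y/U'$ has $2^{2m}$ elements, so that $U\cap Y\neq U'$ has probability at most $2^{2m-b}$. Each of these three error probabilities is at most $2^{m-M}$, which proves the first claim.

For the second claim, fix $u_1,\ldots,u_m$ with $\dim Y=3m$, and fix a complement $Y'$ of $U'$ in $Y$. If $\cG$ holds, then $\Omega\cap Y\subseteq U'$, which accounts for at most $2^m$ vectors.

Now let $u\notin Y$, and extend $u$ to a basis $u,w_2,\ldots,w_j$ of $W_u$ modulo $W_u\cap Y$. If $u\in\Omega$, there are $y_2,\ldots,y_j\in Y'$ such that $u,w_2+y_2,\ldots,w_j+y_j$ all lie in $U$. These $j$ vectors are independent modulo $Y$, and so
\[
\Pr(u\in\Omega)\,\leq\,2^{2m(j-1)-jb}.
\]
If $j\leq2$, this is at most $2^{-b}$, because $2m\leq b$. In this case $W_u$ meets $Y$, and there are at most $7\cdot2^{3m}$ such vectors $u$. Their total contribution is at most $7\cdot2^{3m-b}\leq7\cdot2^m$. The vectors with $j=3$ contribute at most $2^{N+4m-3b}=2\cdot2^{a+4m-2b}$.
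\end{proof}

In the next proof, $H$ denotes Shannon entropy and logarithms are to base 2; see \cite{CT} for the standard properties which we use.

\begin{lem}\label{entropy}
We have
\[
\Ex g_a\,\geq\,\sum_{m=1}^{M}\min(a-m,\;2b-4m)\,-\,5M-6a .
\]
\end{lem}

\begin{proof}
Put $\sigma_m=\theta(u_1)+\cdots+\theta(u_m)$ and $\sigma_0=0$. Given $\cF$, the bivector $\sigma_M$ lies in a set of size $2^{g_a}$, so that $\Ex g_a\geq H(\sigma_M\mid\cF)$. Moreover, $u_m$ and $\sigma_{m-1}$ are independent given $\cF$, whence
\begin{equation}\label{increment}
\begin{split}
H(\sigma_m\mid\cF)-H(\sigma_{m-1}\mid\cF)
&\,=\,H(\sigma_m\mid\cF)-H(\sigma_m\mid u_m,\cF)\\
&\,=\,a-H(u_m\mid\sigma_m,\cF).
\end{split}
\end{equation}

Suppose that $\cG$ holds. Then $(U+Y)/U$ has dimension $2m$ and is the direct sum of the two-dimensional images of $W_{u_1},\ldots,W_{u_m}$. Thus $\sigma_m$ has rank $2m$, and $(U+Y)/U$ is the smallest subspace $Z$ with $\sigma_m\in\Lambda^2Z$. Consequently, $\sigma_m$ and $\cF$ determine the set $\Omega$, which contains $u_m$.

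We now condition on whether or not $\cG$ holds, and then apply Jensen's inequality and Lemma \ref{count}:
\begin{equation*}
\begin{split}
H(u_m\mid\sigma_m,\cF)
&\,\leq\,1+a\Pr(\text{not }\cG)+\log\big(1+\Ex(1_{\cG}|\Omega|)\big)\\
&\,\leq\,5+3a\cdot2^{m-M}+\max(m,\;a+4m-2b).
\end{split}
\end{equation*}
Substituting this into \eqref{increment} and summing over $m$ gives the assertion.
\end{proof}

\begin{thm}\label{eight}
The Pl\"ucker vectors of any plane spread of $\PG(3n-1,2)$ span a space of dimension at least $n^3-48n^2$. Hence every translation design $\cD$ with the parameters of $\AG_{n-1}(n,8)$ satisfies
\[
\rank_2\cD\,\geq\,n^3-48n^2\,=\,(1-o(1))\,h(n,8).
\]
\end{thm}

\begin{proof}
By Lemma \ref{flag}, $\dim L$ is at least the sum of the bounds in Lemma \ref{entropy} for $a=0,\ldots,N-1$. Since $M\leq N/3$, the terms $5M+6a$ add up to at most $5N^2=45n^2$.

In the main term, we sum over $a$ first. Fix $m$ with $1\leq m\leq n-1$, and put $\ell=N-1-3m$ and $y=a-m$. Then $b-2m=\ell-y$, and the condition $m\leq M$ means $0\leq y\leq\ell$. The function $\min(y,2(\ell-y))$ vanishes at both ends of $[0,\ell]$ and has integral $\ell^2/3$. It is linear except at one point, where its slope drops by 3. Comparing the sum with the integral gives
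\[
\sum_{y=0}^{\ell}\min\big(y,\;2(\ell-y)\big)\,\geq\,\frac{\ell^2}{3}-1 .
\]
With $i=n-m$, we have $\ell=3i-1$, and
\[
\sum_{i=1}^{n-1}\Big(\frac{(3i-1)^2}{3}-1\Big)\,=\,n^3-\frac52n^2+\frac56n+\frac23 .
\]
Therefore $\dim L\geq n^3-48n^2$, and Lemma \ref{pluecker} completes the proof.
\end{proof}

\section{The semifield case}\label{secsemi}

Let $S$ be a semifield of order $q=2^s$, where $s\geq2$. Thus $S$ is an $s$-dimensional vector space over $\GF(2)$ with a bilinear multiplication $\circ$ which has an identity element and no zero divisors. The design $\cA(n,S)$ has point set $S^n$, and its blocks are the sets with an equation
\begin{equation}\label{blocks}
x_k+\sum_{i<k}a_i\circ x_i\,=\,c\qquad(1\leq k\leq n;\ a_1,\ldots,a_{k-1},c\in S).
\end{equation}
For fixed $k$ and $a_1,\ldots,a_{k-1}$, these blocks form a parallel class.

Consider two distinct points, and let $l$ be the first position in which they differ. They lie on a common block in all $q^{k-1}$ classes for each $k<l$, in no class with $k=l$, and in $q^{k-2}$ classes for each $k>l$. The total is $\lambda$. Hence $\cA(n,S)$ is a translation design with the parameters of $\AG_{n-1}(n,q)$. It is the classical design if $S$ is a field, and $\cA(2,S)$ is the affine plane over $S$.

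For $0\leq k\leq s$, let $E_k\leq\Lambda^kS\otimes(S^*)^{\otimes k}$ be the span of the multilinear maps
\[
(x_1,\ldots,x_k)\,\mapsto\,(a_1\circ x_1)\wedge\cdots\wedge(a_k\circ x_k)\qquad(a_1,\ldots,a_k\in S).
\]
In particular, $E_0=\GF(2)$, and $E_s$ is spanned by the forms $\det(a_1\circ x_1,\ldots,a_s\circ x_s)$.

\begin{lem}\label{multilinear}
We have $\rank_2\cA(n,S)\geq\binom{n-1}{s}\dim E_s$.
\end{lem}

\begin{proof}
Fix a basis of $S$, and write binary functions on $S^n$ as square-free polynomials in the $sn$ coordinates. For an $s$-subset $I$ of $\{1,\ldots,n-1\}$, let $\Pi_I$ be the projection onto the span of those monomials which consist of exactly one coordinate of each $x_i$ with $i\in I$.

Consider a block \eqref{blocks} with $k=n$, $c=0$, and $a_i=0$ for $i\notin I$. Its incidence vector is
\[
\prod_{l=1}^s\Big(1+\Big(x_n+\sum_{i\in I}a_i\circ x_i\Big)_l\Big).
\]
The image of this function under $\Pi_I$ is the permanent, and hence the determinant, of the matrix with columns $a_i\circ x_i$, $i\in I$. Its image under $\Pi_J$ is zero for $J\neq I$. Thus the image of the code under $\bigoplus_I\Pi_I$ contains a direct sum of $\binom{n-1}{s}$ copies of $E_s$.
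\end{proof}

If $S$ is a field, then $h(n,q)=(n+1)^s$, so the bound we need is $\dim E_s\geq s!$. To prove it, we pass to the algebraic closure $K$ of $\GF(2)$. The algebra $S_K=S\otimes K$ does have zero divisors, but the next lemma shows that there are as few of them as possible. Its proof combines the Chevalley--Warning count with the idea behind Fedder's criterion \cite{F}.

\begin{lem}\label{zerodiv}
The variety $\{(a,x)\in S_K\times S_K:\ a\circ x=0\}$ has dimension at most $s$.
\end{lem}

\begin{proof}
Let $\beta_1,\ldots,\beta_s$ be the coordinates of $a\circ x$. These are quadratic forms in $2s$ variables over $\GF(2)$, and they have exactly $2q-1$ common zeros in $\GF(2)^{2s}$. Hence the values of $\prod_i(1+\beta_i)$ on $\GF(2)^{2s}$ have sum 1. The values of a monomial have sum 1 if and only if it involves all the variables. As our polynomial has degree at most $2s$, the product of all $2s$ variables occurs with coefficient 1 in $f=\beta_1\cdots\beta_s$. Thus $\partial f=1$, where $\partial$ is the product of the $2s$ first order partial derivatives.

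Suppose that the $\beta_i$ lie in a prime ideal $P$ of height $e<s$ in the polynomial ring over $K$. The localization at $P$ is regular, so its maximal ideal has $e$ generators $y_1,\ldots,y_e$. In this local ring,
\[
f\,\in\,(y_1,\ldots,y_e)^s\,\subseteq\,(y_1^2,\ldots,y_e^2).
\]
The partial derivatives extend to the local ring and annihilate squares. Therefore they preserve the proper ideal $(y_1^2,\ldots,y_e^2)$, contradicting $\partial f=1$. Hence every component of the variety has codimension at least $s$.
\end{proof}

We require the following consequence of the theorem of Eagon and Northcott \cite{EN}; see also \cite[Theorem A2.10]{E}. Under its hypothesis, the Eagon--Northcott complex is a minimal free resolution, so that the maximal minors are minimal generators of the ideal they define.

\begin{thm}\label{EN}
Consider an $s\times j$ matrix of linear forms over an algebraically closed field, where $1\leq j\leq s$. If the locus on which its rank is less than $j$ has codimension at least $s-j+1$, then its $\binom sj$ maximal minors are linearly independent. \qed
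\end{thm}

The injectivity statement in the following proof is an instance of Green's linear syzygy theorem \cite{G}. We derive it directly from Theorem \ref{EN}.

\begin{lem}\label{step}
For $0\leq k<s$, we have $\dim E_{k+1}\geq(s-k)\dim E_k$.
\end{lem}

\begin{proof}
Put $j=s-k$. By Lemma \ref{zerodiv}, the pairs of projective points $([a],[x])$ with $a\circ x=0$ form a closed set $\cN$ of dimension at most $s-2$. A general linear condition on $a$ vanishes identically on no component of a given closed set of such pairs, and hence lowers its dimension. Imposing $k$ such conditions, we find a $j$-dimensional subspace $U$ of $S_K$ for which the part of $\cN$ with $a\in U$ has dimension at most $j-2$ (and is empty if $j=1$).

Let $u_1,\ldots,u_j$ be a basis of $U$. The $s\times j$ matrix with columns $u_i\circ x$ has rank less than $j$ exactly if $a\circ x=0$ for some non-zero $a\in U$. The vectors $x\in S_K$ with this property form a variety of dimension at most $j-1$. By Theorem \ref{EN}, the maximal minors of the matrix are linearly independent.

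Now consider the linear map
\[
D:\ \Lambda^kS_K\otimes S_K\to\Lambda^{k+1}S_K\otimes S_K^*,\qquad
e\otimes a\,\mapsto\,\big(x\mapsto e\wedge(a\circ x)\big).
\]
We claim that $D$ is injective on $\Lambda^kS_K\otimes U$. Suppose that $\sum_ie_i\wedge(u_i\circ x)=0$ for all $x\in S_K$. Wedging with the $j-1$ vectors $u_l\circ x$, $l\neq i$, gives
\[
e_i\wedge(u_1\circ x)\wedge\cdots\wedge(u_j\circ x)\,=\,0\qquad\text{for all }x\in S_K.
\]
This is a linear relation between the maximal minors, whose coefficients are the coordinates of $e_i$. Hence $e_i=0$ for all $i$, as claimed.

The tensor product of $D$ with the identity map on $(S_K^*)^{\otimes k}$ is therefore injective on $(E_k\otimes K)\otimes U$. By the definition of the spaces $E_k$, it maps this space into $E_{k+1}\otimes K$. The lemma follows.
\end{proof}

Lemma \ref{step} already gives $\dim E_s\geq s!$. For a proper semifield, there is a gain at the second step.

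\begin{lem}\label{proper}
If $S$ is not a field, then $\dim E_2=s^2$.
\end{lem}

\begin{proof}
The space $E_2$ is a homomorphic image of $S\otimes S$. Identify $S\otimes S$ with the space of $s\times s$ matrices, and let $R_x$ be the matrix of $a\mapsto a\circ x$. A matrix $Q$ lies in the kernel if and only if $R_xQR_y^{\top}$ is symmetric for all $x,y\in S$. Assume that there is such a matrix $Q\neq0$.

Taking $x=y=1$ shows that $Q$ is symmetric, and then $y=1$ gives $R_xQ=QR_x^{\top}$ for all $x$. Hence the column space of $Q$ is invariant under all $R_x$. Since $a\circ S=S$ for $a\neq0$, it follows that $Q$ is invertible. Now
\[
R_xR_yQ\,=\,R_xQR_y^{\top}\,=\,R_yQR_x^{\top}\,=\,R_yR_xQ,
\]
so that $(a\circ y)\circ x=(a\circ x)\circ y$ for all $a,x,y\in S$. The case $a=1$ shows that $S$ is commutative. The identity then reads $x\circ(a\circ y)=(x\circ a)\circ y$, and $S$ is a field.
\end{proof}

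We can now prove Hamada's conjecture for the designs $\cA(n,S)$ in large dimension.

\begin{thm}\label{semifield}
Let $S$ be a semifield of order $q=2^s$ which is not a field. Then, for all $n>s$,
\begin{equation}\label{gap}
\rank_2\cA(n,S)\,\geq\,\frac{s}{s-1}\,(n-1)(n-2)\cdots(n-s).
\end{equation}
Consequently, if $S$ is any semifield of order $2^s$ and $n\geq s^2(s+3)/2$, then
\[
\rank_2\cA(n,S)\,\geq\,(n+1)^s\,=\,h(n,q),
\]
and equality holds if and only if $S$ is a field, in which case $\cA(n,S)$ is the classical design $\AG_{n-1}(n,q)$.
\end{thm}

\begin{proof}
Let $S$ be a proper semifield. By Lemmas \ref{step} and \ref{proper},
\[
\dim E_s\,\geq\, s^2\,(s-2)!\,=\,\frac{s}{s-1}\,s!\,,
\]
and \eqref{gap} follows from Lemma \ref{multilinear}. If $n\geq s^2(s+3)/2$, then
\[
\frac{(n-1)\cdots(n-s)}{(n+1)^s}\,=\,\prod_{i=1}^s\Big(1-\frac{i+1}{n+1}\Big)
\,\geq\,1-\frac{s(s+3)}{2(n+1)}\,>\,\frac{s-1}{s},
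\]
so the rank exceeds $(n+1)^s$. For a field, the rank is given by \eqref{classical}.
\end{proof}

\begin{ex}\rm
The smallest proper semifields have order 16, and for these the characterization applies to all $n\geq56$. For $n=56$, the classical design has 2-rank $57^4=10{,}556{,}001$. By \eqref{gap}, the design over any proper semifield of order 16 has 2-rank at least
\[
\tfrac43\cdot55\cdot54\cdot53\cdot52\,=\,10{,}913{,}760 .
\]
As $n\to\infty$, the ratio of the two ranks is at least $4/3-o(1)$. \qed
\end{ex}

We close by recording what remains to be done for translation designs of even order. By Lemma \ref{pluecker}, Hamada's inequality would hold asymptotically for all of them if every spread satisfied $\dim L\geq(1-o(1))n^s$. We have proved such a rank bound for all spreads with $s=3$, and for the designs over semifields for all $s$. For arbitrary spreads with $s\geq4$, our bound in Corollary \ref{order} is smaller than the conjectured one by a factor of $s!$.

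\end{document}
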